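\documentclass[preprint,aps,eqsecnum]{revtex4}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\pf}[1]{\noindent{\it #1.}\ }
\newcommand{\epf}{\hfill$\square$\medskip}
\newcommand{\Rn}{\mathbb R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cW}{\mathcal W}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fz}{\mathfrak z}
\newcommand{\ev}{\operatorname{ev}}

\begin{document}

\title{Nonlinear gauge theories of massless $p$-forms in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The deformations of linear abelian gauge theory are determined to all orders
for any finite set of massless $p$-form fields, $1\le p\le n-2$,
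in $n\ge3$ dimensions.
All couplings of Chern-Simons, Chapline-Manton and generalized
Freedman-Townsend type are encoded in one polynomial $W$
in the field strengths and their duals.
Any combination of them with a Yang-Mills coupling is shown to be consistent
at second order if and only if three quadratic equations hold.
It then has a completion given by a polynomial first-order Lagrangian.
When the $1$-forms have a definite kinetic term,
every Poincar\'e invariant interaction, with any number of derivatives,
is formally equivalent to one of these theories plus gauge invariant terms.
In this normal form, the nonabelian fields enter $W$ only through
invariant polynomials of their curvature.
\end{abstract}

\maketitle

\section{Introduction}

The interactions of $p$-form gauge fields can be sought by deforming
the free Lagrangian and its gauge symmetries order by order \cite{BH}.
A full solution of this problem has three parts:
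a list of the first-order vertices,
the conditions under which a combination of vertices extends to all orders,
and a proof that no other theories arise along the way.

The first part is due to Henneaux and Knaepen \cite{HK1,HK2}.
For $p\ge2$ the vertices are either gauge invariant
or exterior products of one potential with field strengths and their duals.
The latter include the Chern-Simons, Chapline-Manton \cite{CM}
and Freedman-Townsend \cite{FT} couplings.
With $1$-forms one has in addition the Yang-Mills vertex
and couplings to conserved currents.
Higher orders were treated in Ref.~\cite{HK1}
for each type of coupling separately, with two form degrees present,
and further models appear in Ref.~\cite{BST}.
Anco studied mixed couplings in three and four dimensions \cite{A3,A4}.
The closest result to ours is Theorem~4 of his paper \cite{Anco},
which completes the combined cubic Yang-Mills, Freedman-Townsend and
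Chapline-Manton couplings of $1$-forms and $2$-forms for $n=4$.
Its uniqueness statement concerns geometrical deformations
determined by those cubic terms.

A different line of work starts from algebraic data.
Field equations and Bianchi identities written in terms of field strengths
and their duals define a graded Lie or $L_\infty$ algebra \cite{CJLP,SS}.
Pulmann, \v Severa and Valach \cite{PSV} construct gauge theories
from a differential graded symplectic manifold with two boundary conditions,
and related constructions are given in Refs.~\cite{ABKK,DDG}.
These constructions supply consistent theories.
They do not show that an arbitrary deformation must come from such data.

This paper solves the second and third parts of the problem
for every $n\ge3$ and every finite set of forms with $1\le p\le n-2$.
Theorems~\ref{obs} and~\ref{exist} give the exact obstructions
and the completion for an arbitrary combination of the exterior vertices,
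cubic or not, with the Yang-Mills vertex.
The theories of Ref.~\cite{Anco} are the cubic case with $n=4$.
The main result, Theorem~\ref{main}, is a normal form for all
Poincar\'e invariant interactions when the $1$-forms have a definite
kinetic term. It assumes no geometrical ansatz and no bound on derivatives.

\section{Preliminaries}

Let $\Rn^n$, $n\ge3$, carry a flat metric of any signature.
Consider finitely many forms $A^i$ of degrees $1\le p_i\le n-2$,
and put $q_i=p_i+1$, $r_i=n-q_i$.
The labels $a,b,c,d,e$ are reserved for the $1$-forms.
Products are wedge products. The free theory is
\begin{equation}
L_0=\tfrac12F^iG_i,\qquad F^i=dA^i,\qquad G_i=g_{ij}{*F^j},\qquad
\delta_0A^i=d\xi^i,
\label{free}
\end{equation}
where $g_{ij}$ is constant, symmetric and nondegenerate,
and pairs only fields of equal degree.

A {\it local form} is a form whose components are polynomials,
with constant coefficients, in the fields and their derivatives.
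The {\it power} of a monomial is its number of field factors.
We write $\simeq$ for equality modulo $d$ of local forms,
$\approx$ for equality modulo the free equations $dG_i=0$ and their
derivatives, and $\sim$ for equality modulo both.
Since these equations are linear and homogeneous,
$X\approx0$ holds exactly when $X$ vanishes on all polynomial solutions.
Lorentz invariance refers to the Lie algebra,
so parity violation is allowed.
This Lie algebra is semisimple, and the local forms with given power and
number of derivatives span a finite-dimensional space.
Hence we may always take the invariant part of an equivariant linear equation.

A {\it deformation} is a pair of series of local forms
\begin{equation}
L=L_0+\lambda L_1+\lambda^2L_2+\cdots,\qquad
\delta A^i=d\xi^i+\lambda\delta_1A^i+\cdots,
\label{def}
\end{equation}
with $\delta$ linear in the parameters $\xi^i$ and $\delta L\simeq0$.
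Then $v=L_1$ obeys $\delta_0v\sim0$.
A local $n$-form with this property is a {\it vertex}.
A vertex $v\sim0$ can be removed by a field redefinition.

Let $\cC$ be the free graded commutative algebra on symbols
$A^i,F^i,G_i$ of degrees $p_i,q_i,r_i$.
Elements of degree greater than $n$ are {\it not} zero in $\cC$.
Let $\partial/\partial A^i$ and $\partial_i=\partial/\partial F^i$
be left derivatives, and let $\partial^i$ be the {\it right} derivative
with respect to $G_i$. Put
\begin{equation}
d_0=F^i\,\partial/\partial A^i,\qquad h=\nu^{-1}A^i\partial_i,
\end{equation}
where $\nu$ counts the factors $A$ and $F$.
Then $d_0h+hd_0=1$ on elements that vanish at $A=F=0$.
The operators $\partial^i$ commute with $\partial_j$, $d_0$ and $h$, and
\begin{equation}
\partial_jd_0-(-1)^{q_j}d_0\partial_j=\partial/\partial A^j .
\label{comm}
\end{equation}
Under the substitution \eqref{free} we have $dX\approx d_0X$.

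The coupling constants will be described by two objects.
The first is a totally antisymmetric tensor $f_{abc}=g_{ad}f^d{}_{bc}$.
It defines a bracket $[u,v]^a=f^a{}_{bc}u^bv^c$
on the internal space $\fg$ of the $1$-forms.
The second is a polynomial $W(F,G)\in\cC$ of degree $n+1$,
with all terms of power at least three and $W(0,G)=0$.
Both range over finite-dimensional spaces. Define
\begin{equation}
\mu_b=-f^a{}_{bc}F^cG_a,\qquad \cW=W+A^b\mu_b,\qquad
V=h\cW=hW+\tfrac12[A,A]^aG_a .
\label{V}
\end{equation}
Since $F^b\mu_b=0$ in $\cC$, we have $d_0V=\cW$.

\begin{proposition}\label{first}
The form $V$ is a vertex. Every Lorentz invariant vertex $v$
whose terms have power at least three satisfies $v\sim V+U$,
with uniquely determined $f$ and $W$,
where $U$ is a Lorentz invariant local form in the $G_i$ and their derivatives.
\end{proposition}

Without $1$-forms this is the list of Refs.~\cite{HK1,HK2}.
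The further point is that Lorentz invariant couplings of $1$-forms
to conserved currents give nothing else.
The terms of $W$ with no factor $G$, one factor $G$, and several factors $G$
give the Chern-Simons, Chapline-Manton,
and generalized Freedman-Townsend couplings, respectively.

The element $\partial^aW$ has degree $3$, is at least quadratic,
and vanishes at $F=0$. Therefore
\begin{equation}
\partial^aW=F^bD^a_b,\qquad
V^a:=\partial^aV=\tfrac12[A,A]^a+A^bD^a_b,
\label{D}
\end{equation}
where $D^a_b$ is linear in those $G_i$ that have degree one.
Let $\rho_b$ be the even derivation given by
$\rho_bF^a=-f^a{}_{bc}F^c$ and $\rho_bG_c=f^a{}_{bc}G_a$,
and by zero on the other $F^i,G_i$.

\begin{theorem}\label{obs}
The vertex $L_1=V$ extends to a deformation modulo $\lambda^3$
if and only if
\begin{align}
&[u,[v,w]]+[v,[w,u]]+[w,[u,v]]=0\quad\text{on }\fg,\label{c1}\\
&\rho_bW=D^a_b\mu_a,\label{c2}\\
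&\partial^iW\,\partial_iW=0,\label{c3}
\end{align}
the last two being identities in $\cC$.
In that case it extends to all orders.
\end{theorem}

Sufficiency is proved in Sec.~\ref{construct}.
Necessity and Proposition~\ref{first} are proved in Sec.~\ref{analysis}.
The three conditions together say that
\begin{equation}
\Omega:=\partial^i\cW\,\partial_i\cW-V^a\mu_a
\end{equation}
vanishes, since its expansion in $A$ is
\begin{equation}
\Omega=\partial^iW\,\partial_iW+A^b(\rho_bW-D^a_b\mu_a)
+\big(\tfrac12[[A,A],F]-[A,[A,F]]\big)^aG_a .
\label{Om}
\end{equation}

If $g_{ab}$ is definite and \eqref{c1} holds, then $\fg$ is the orthogonal
sum of a compact semisimple ideal $\fs$ and its center $\fz$.
We then use a basis adapted to this sum.

\begin{proposition}\label{alg}
In this situation, an $\fs$-invariant $W$ satisfies \eqref{c2}
if and only if it does not contain the $G_a$ belonging to $\fs$.
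\end{proposition}

\pf{Proof}
Here \eqref{c2} reads $D^a_bf^d{}_{ae}G_d=0$.
For $n\ge4$ the $G_d$ do not occur in $D^a_b$,
so this means $D^a_bf^d{}_{ae}=0$.
For $n=3$, fix $b$ and write $D^a_b=D^{ac}G_c$. The $G_c$ are odd,
so the condition says that $D^a{}_cf_{dae}$ is symmetric in $c,d$.
This tensor is also antisymmetric in $d,e$, and hence it vanishes.
In both cases \eqref{c2} holds exactly when each $D_b$ takes values in $\fz$.
By \eqref{D} this is the assertion.
\epf

\section{Construction of the nonlinear theories}
\label{construct}

We now regard the $G_i$ as independent auxiliary fields.
The Lagrangian will be obtained from a Hamilton-Jacobi equation in $\cC$.
For $f=0$, condition \eqref{c3} is the master equation on a graded
symplectic space. In that case the construction is close in spirit
to Ref.~\cite{PSV} and to the Hamilton-Jacobi actions of Ref.~\cite{CMW}.
We do not yet assume $\Omega=0$,
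because the failure of gauge invariance is needed later.

Define $S\in\cC$, of degree $n$, by
\begin{equation}
S=F^iG_i+h(\sigma\cW),\qquad \cF^i=\partial^iS,
\label{S}
\end{equation}
where $\sigma$ is the substitution $F^i\mapsto\cF^i$ that fixes $A$ and $G$.
As $\cW$ is at least cubic, the terms of power $m$ on the right side
involve only terms of $S$ of lower power.
So \eqref{S} is a recursion, and it stops at power $n$.
Inductively, $S$, $\cF^i$ and $\sigma\cW$ vanish at $A=F=0$.
The difference $S-F^iG_i-V$ is at least quartic,
while $\cF^a$ has degree two. Hence
\begin{equation}
\cF^a=F^a+V^a,\qquad F^a=\sigma(F^a-V^a).
\label{Fa}
\end{equation}

Let $Z=d_0S-\sigma\cW$. Apply $\partial^i$ to this definition and use
the chain rule and $\partial^j\cF^i=(-1)^{r_ir_j}\partial^i\cF^j$.
This gives
\begin{equation}
d_0\cF^i=\sigma(\partial^i\cW)
+(-1)^{r_i}(\partial^j\cF^i)\,\sigma(\partial_j\cW)+\partial^iZ .
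\label{d0F}
\end{equation}
Insert this into
$d_0(\sigma\cW)=F^a\sigma\mu_a+(d_0\cF^i)\,\sigma(\partial_i\cW)$.
The sum $(-1)^{r_i}(\partial^j\cF^i)\,\sigma(\partial_j\cW\,\partial_i\cW)$
changes sign under $i\leftrightarrow j$, so it is zero.
Also $F^a\sigma\mu_a=-\sigma(V^a\mu_a)$ by \eqref{Fa}. Thus
\begin{equation}
d_0(\sigma\cW)=\sigma\Omega+(\partial^iZ)\,\sigma(\partial_i\cW),\qquad
Z=-h\,d_0(\sigma\cW),\qquad d_0Z=-d_0(\sigma\cW),
\label{Z}
\end{equation}
where the middle equation follows from \eqref{S}.
If $\Omega=0$, induction on the power gives $Z=0$.
This is the Hamilton-Jacobi equation $d_0S=\cW(A,\partial S/\partial G,G)$.

Define $\hat G^j$ by $G_i=g_{ij}{*\hat G^j}$.
The first-order Lagrangian is
\begin{equation}
L^{\rm 1st}=S(A,dA,G)-\tfrac12\hat G^iG_i .
\label{L}
\end{equation}
Its variation is $\delta A^jE_j+(\cF^i-\hat G^i)\delta G_i$
modulo exact forms, where
$E_j=\partial S/\partial A^j+(-1)^{q_j}d\,\partial_jS$. Put
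\begin{equation}
R_i=(-1)^{q_i}dG_i+\sigma(\partial_i\cW).
\end{equation}
For $X\in\cC$ of degree $|X|$ one has
$dX=d_0X+(-1)^{|X|-r_i}(\partial^iX)\,dG_i$.
So \eqref{comm} and \eqref{d0F} yield
\begin{align}
E_j&=(\partial_j\cF^i)R_i+\partial_jZ,\label{E}\\
d\cF^i&=\sigma(\partial^i\cW)+(-1)^{r_i}(\partial^j\cF^i)R_j+\partial^iZ .
\label{Bianchi}
\end{align}

Next we derive the Noether identities. By the chain rule,
\[
dR_k=(-1)^{q_k}F^a\sigma(\partial_k\mu_a)
+d\cF^i\,\sigma(\partial_i\partial_k\cW)
-(-1)^{q_k}\sigma(\partial_k\partial^i\cW)
\big(R_i-\sigma(\partial_i\cW)\big).
\]
Set $\mu_k=0$ for $p_k\ge2$. In $\cC$ we have
\begin{align*}
(F^a-V^a)\,\partial_k\mu_a&=-\partial_k(V^a\mu_a)-\mu_k,\\
\partial^i\cW\,\partial_i\partial_k\cW
+(-1)^{q_k}(\partial_k\partial^i\cW)\,\partial_i\cW
&=(-1)^{q_k}\partial_k(\partial^i\cW\,\partial_i\cW).
\end{align*}
Together with \eqref{Fa} and \eqref{Bianchi} these give
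\begin{equation}
dR_k=\Gamma_k^jR_j-\sigma\mu_k+(-1)^{q_k}\sigma(\partial_k\Omega)
+(\partial^iZ)\,\sigma(\partial_i\partial_k\cW).
\label{Noether}
\end{equation}
Here $\Gamma^j_k\in\cC$ is defined by moving $R_j$ to the right in
\begin{equation}
\Gamma_k^jR_j=(-1)^{r_i}(\partial^j\cF^i)R_j\,\sigma(\partial_i\partial_k\cW)
-(-1)^{q_k}\sigma(\partial_k\partial^j\cW)R_j .
\end{equation}

For a collection of forms $\eta^k$ write
$(\cD\eta)^j=d\eta^j+(-1)^{|\eta^k|}\eta^k\Gamma_k^j$.
The gauge transformations are defined by
\begin{equation}
\delta A^j\,\partial_j\cF^i=(\cD\xi)^i,\qquad
\delta G_c=f^a{}_{bc}\xi^bG_a,\qquad \delta G_i=0\quad(p_i\ge2).
\label{gauge}
\end{equation}
The entries $\partial_j\cF^i-\delta_j^i$ vanish unless $q_i>q_j$,
so $\delta A^j$ is a uniquely determined polynomial.
The element $\Gamma^a_k$ has degree $3-q_k$ and no constant term.
It therefore vanishes for $p_k\ge2$,
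and $\Gamma^a_b=-\partial_b\partial^a\cW$. This gives
\begin{equation}
\delta A^a=d\xi^a+[A,\xi]^a-\xi^bD^a_b .
\label{gaugeA}
\end{equation}
Antisymmetry of $f$ implies $f^a{}_{bc}\hat G^cG_a=0$,
so $(\cF^i-\hat G^i)\delta G_i=-\xi^b\sigma\mu_b$.
Subtracting $d(\xi^kR_k)$ from the variation of \eqref{L}
and using \eqref{E} and \eqref{Noether}, we obtain
\begin{equation}
\delta L^{\rm 1st}\simeq\delta A^j\partial_jZ-\xi^k\sigma(\partial_k\Omega)
-(-1)^{q_k}\xi^k(\partial^iZ)\,\sigma(\partial_i\partial_k\cW).
\label{var}
\end{equation}

\begin{theorem}\label{exist}
If \eqref{c1}--\eqref{c3} hold, the polynomial Lagrangian \eqref{L}
is invariant, modulo exact forms, under the transformations \eqref{gauge}.
On solutions these are reducible through all the stages of the free theory.
With couplings $\lambda f,\lambda W$, elimination of the $G_i$
gives a deformation with $L_1=V$.
\end{theorem}

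\pf{Proof}
We have $\Omega=Z=0$, so \eqref{var} gives invariance.

For $p_k\ge2$, \eqref{Noether} reads $dR_k=\Gamma^j_kR_j$
and involves only labels with $p_j\ge2$.
It holds in the free algebra on $A,F,G,dG$,
in which the $R_j$ can replace the $dG_j$ as generators.
Applying $d$ shows that
$d\Gamma^l_k+(-1)^{|\Gamma^j_k|}\Gamma^j_k\Gamma^l_j$
lies in the ideal generated by the $R_j$.
By \eqref{E} the $R_j$ vanish on solutions.
So $\cD^2\eta=0$ on solutions whenever $|\eta^k|=p_k-s$ with $s\ge2$.
For $s=2$ we also have $(\cD\eta)^a=0$,
so the parameters $\xi=\cD\eta$ act trivially.
This gives the whole tower of reducibility relations.

Finally, the auxiliary equation $G_i=g_{ij}{*\cF^j}$
is solved by iteration in $\lambda$.
Substituting its solution preserves gauge invariance
and turns \eqref{L} into $L_0+\lambda V+O(\lambda^2)$.
\epf

In the setting of Proposition~\ref{alg}, \eqref{gaugeA} shows that the
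$\fs$-part of $A^a$ transforms as an ordinary connection.
Let $\nabla$ be its covariant derivative.
The $G_i$ transform as tensors, even off solutions.
Thus every Lorentz invariant and $\fs$-invariant $n$-form
$U(G,\nabla G,\nabla\nabla G,\dots)$ is gauge invariant,
and so is the action defined by
\begin{equation}
L^{\rm 1st}_{f,W,U}=S(A,dA,G)-\tfrac12\hat G^iG_i+U(G,\nabla G,\dots).
\label{LU}
\end{equation}

By an {\it interaction} we mean a Lorentz invariant deformation \eqref{def}
that is an expansion in powers of the fields:
$L_k$ has power $k+2$ and $\delta_kA^i$ has power $k$.
The parameter $\lambda$ then only records the power.
Each term may be a formal series in the number of derivatives.
Two interactions are {\it equivalent} if their Lagrangians agree,
modulo exact forms, after a Lorentz covariant formal local redefinition
$A\mapsto A+X(A)$ in which each term of $X$ is nonlinear or contains
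derivatives. The main result is as follows.

\begin{theorem}\label{main}
Suppose $g_{ab}$ is definite, or that there are no $1$-forms.
Every interaction is equivalent to one obtained from \eqref{LU}
by eliminating the $G_i$, where:

{\rm(i)} $f$ defines a Lie algebra $\fg=\fs\oplus\fz$;

{\rm(ii)} $W$ is $\fs$-invariant, does not contain the $G_a$ belonging
to $\fs$, and satisfies $\partial^iW\,\partial_iW=0$;

{\rm(iii)} $U$ is a Lorentz invariant and $\fs$-invariant formal series,
at least cubic in $G$ and its covariant derivatives.

Conversely, all such data define an interaction.
\end{theorem}

The converse follows from Proposition~\ref{alg} and Theorem~\ref{exist}.
The direct statement is proved in Sec.~\ref{allorders}.

\section{Deformation analysis}
\label{analysis}

\subsection{Conserved forms}

Let $\cI$ be the algebra of local forms in the $F^i$ and their derivatives,
taken modulo $\approx$, with $G_i=g_{ij}{*F^j}$.
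In degrees below $n-1$ the next lemma is contained in Ref.~\cite{HKS}.
We also need degree $n-1$.
There Lorentz invariance is essential,
as the free theory has infinitely many other conserved currents \cite{HKS,AP}.

\begin{lemma}\label{closed}
A closed Lorentz invariant form $\omega\in\cI$ of degree less than $n$
is an exterior polynomial in the $F^i,G_i$ plus an element of $d\cI$.
\end{lemma}

\pf{Proof}
By polarization we may assume that $\omega$ is linear in each of
$m$ distinct fields. We use induction on $m$.
For $m=0$, an invariant constant form of degree less than $n$ is a number.

Let $\Lambda$ be the algebra of constant forms, and let $P=\Rn[k]$,
with $k_\mu$ standing for $\partial/\partial x^\mu$.
Let $F$, of degree $q$, be the first field strength, and write $G={*F}$.
The components of $F$ and their derivatives span the $P$-module
\[
M=(P\otimes\Lambda^q)/(\operatorname{im}k\wedge+\operatorname{im}\iota_k).
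\]
The two images intersect in zero,
because an element of both is annihilated by $k^2$.
Each image is resolved by a truncated Koszul complex.
So $M$ has a minimal free resolution whose $j$th term, for $j\ge1$, is
$P\otimes(\Lambda^{q-j}\oplus\Lambda^{q+j})$.
Since $(\Lambda\otimes M,d)$ is the Koszul complex of $M$,
\[
\dim H^{n-j}(\Lambda\otimes M)=\dim\operatorname{Tor}^P_j(M,\Rn)
=\tbinom n{q-j}+\tbinom n{q+j},\qquad j\ge1 .
\]

The space $T=\{Fx+Gy: x,y\in\Lambda\}$ consists of closed forms.
It contains no nonzero exact form, as exact forms involve derivatives of $F$.
In degree less than $n$, $Fx+Gy=0$ forces $x=y=0$.
To see this, take $F=dx^I$ and note that no monomial of degree less than $n$
contains both $dx^I$ and $*dx^I$.
By counting dimensions, $T$ represents all the cohomology below degree $n$,
and $(\Lambda\otimes M)/T$ has no cohomology below degree $n$.

Let $N$ be the tensor product of the modules of the other $m-1$ fields.
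The complex $((\Lambda\otimes M)/T)\otimes N$ also has no cohomology below
degree $n$. Indeed, take a cocycle with a fixed total number of derivatives.
Its part with the fewest derivatives in $N$ is closed in the first factor,
so it can be removed, and this process terminates.
Hence, modulo exact forms, $\omega=Fx+Gy$
with invariant $x,y\in\Lambda\otimes N$.
Closure gives $F\,dx=\pm G\,dy$.
If $\deg\omega\le n-2$, it follows that $dx=dy=0$.
If $\deg\omega=n-1$, it follows that $dx=\pm{*dy}$, and so $\Box\,dy=0$.
We claim that $dy=0$ in this case too. For $m=1$ this is clear.

The map $u\mapsto k\wedge\iota_ku$ embeds $M$ in
$(P/k^2P)\otimes\Lambda^q$. For if $k\wedge\iota_ku=k^2v$,
then $k\wedge v=0$ and $\iota_k(u-v)=0$, so $u=0$ in $M$.
Thus $N$ embeds in a free module over $(P/k^2P)^{\otimes(m-1)}$.
This ring is a domain, because $k^2$ is irreducible over $\mathbb C$
for $n\ge3$. For $m\ge3$ the operator $\Box$ acts as its nonzero element
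$(k_2+\cdots+k_m)^2$. Hence $dy=0$.

For $m=2$, the embedding shows that it suffices to evaluate $dy$ on complex
plane waves with null momentum $k\ne0$ and field strength $k\wedge\epsilon$.
Choose a null $l$ with $k\cdot l=1$.
We may take $\epsilon$ transverse to $k$ and $l$.
By covariance, the boost $k\mapsto tk$, $l\mapsto t^{-1}l$ acts with
eigenvalue $t^{s+1}$ on the value of the part of $dy$ with $s$ derivatives.
Here $s\ge1$, whereas the only eigenvalues on $\Lambda$ are $1,t^{\pm1}$.
Again $dy=0$.

So $x$ and $y$ are always closed, and the induction hypothesis applies to them.
\epf

\begin{lemma}\label{inj}
Let $X(F,G)\in\cC$ be nonzero, of degree $r\le n$ and power $m$.
Its image in $\cI$ is nonzero unless $r=n$ and $m=2$.
\end{lemma}

\pf{Proof}
After polarization, a monomial is a choice of $F$ or $*F$ for each of $m$ fields.
If two monomials differ in $s$ places, adding their degrees gives
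$2r\ge sn+2(m-s)$. Outside the excluded case this forces $s\le1$.
So there are at most two monomials, and $X=(\alpha F+\beta{*F})Y$
with $Y$ a monomial in the other fields.
These fields can be chosen to make $Y$ any coordinate monomial of its degree.
If $X$ vanished in $\cI$, then $\alpha F+\beta{*F}=0$ for all $F$,
and so $\alpha=\beta=0$.
\epf

\subsection{First-order deformations}

We use the standard descent equations and their reduction to covariant
variables \cite{Brandt,BBH}.
Introduce ghosts $c^i_s$ of ghost number $s$ and form degree $p_i-s$.
Put $\tilde A^i=A^i+c^i_1+\cdots+c^i_{p_i}$, and define $\gamma$ by
$\tilde d\tilde A^i=F^i$, where $\tilde d=d+\gamma$.
Signs are governed by the total degree.
Expressions linear in $c_1^i$ are identified with expressions linear in
$\xi^i$ by writing $c_1^i=\theta\xi^i$ with an odd constant $\theta$.
Then $\gamma=\theta\delta_0$ in ghost number zero.
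Let $\cB$ be the algebra of local forms in the fields and ghosts,
modulo $\approx$. We need two standard facts.

(a) In positive ghost number, $d$ has no cohomology in $\cB$
below form degree $n$.
This is the algebraic Poincar\'e lemma for the unconstrained ghosts.
The other factors do not affect it,
by the argument used for $N$ in Lemma~\ref{closed}.
Solving downward in form degree, one finds that every vertex is
the $n$-form part of a $\tilde d$-cocycle.
In the same way, a cocycle of total degree at least $n$ is exact
if its $n$-form part is $\gamma l+dm$.

(b) The algebra $\cK$ freely generated over $\cI$ by the $\tilde A^i$
has the same $\tilde d$-cohomology as $\cB$.
Indeed, the $\gamma$-cohomology of $\cB$ is freely generated over $\cI$
by the undifferentiated $c^i_{p_i}$,
since all remaining variables form contractible pairs
(see Ref.~\cite{HK2}, Lemma~4.2).
The assertion follows by filtering both algebras by form degree.

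Substituting $\tilde A$ for $A$ defines a map $\ev:\cC\to\cK$
with $\tilde d\ev=\ev d_0$.
Define the {\it weight} of a monomial in $\cK$ to be the number of
derivatives acting on field strengths minus the number of factors $\tilde A$.
Then $\tilde d$ raises the weight by one.
Lemma~\ref{closed} has the following consequence.

(c) Let $\eta\in\cK$ be Lorentz invariant, of total degree at most $n$
and weight $w$. Suppose each term of $\tilde d\eta$ has fewer than
$\max(1,-w)$ factors $\tilde A$. Then, modulo $\tilde d\cK$,
$\eta$ lies in $\cI$ if $w\ge0$, and in $\ev\cC$ if $w<0$.

To prove (c), let $t\ge1$ be the largest number of factors $\tilde A$ in $\eta$.
The coefficients of these terms are closed, have degree less than $n$,
and contain $t+w$ derivatives of field strengths.
If $t+w>0$ they are exact by Lemma~\ref{closed}, so $t$ can be lowered.
If $t+w=0$ they are exterior polynomials, and $\eta$ has no other terms.

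\begin{lemma}\label{nontriv}
Let $X\in\cC$ have degree $n$, or have degree $n+1$ and only terms of
power at least four. If $\ev X$ is a cocycle whose $n$-form part is
$\gamma l+dm$ in $\cB$, then $d_0X=0$.
\end{lemma}

\pf{Proof}
By (a) and (b), $\ev X=\tilde d\eta$ with Lorentz invariant $\eta\in\cK$.
We may assume that $X$ has a fixed power and exactly $t$ factors $A$,
and that $\eta$ has the same power and weight $-t-1$.
If $t=0$, then $d_0X=0$. Otherwise (c) gives $\ev(X-d_0Y)=0$
for some $Y\in\cC$ with $t+1$ factors $A$.
The coefficients of the monomials in $A$ in $X-d_0Y$ have degree at most $n$.
Equality requires $\deg X=n+1$ and $t=1$, and then they are at least cubic.
By Lemma~\ref{inj}, $X=d_0Y$.
\epf

\pf{Proof of Proposition~\ref{first}}
We have $\ev W=0$ by degree and $\ev\mu_b=0$ by antisymmetry of $f$.
So $\ev V$ is a cocycle and $V$ is a vertex.

Conversely, by (a) and (b), $v$ agrees modulo $\sim$ with the $n$-form part
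of an invariant cocycle in $\cK$. Apply (c) in each weight.
The weights $w\ge0$ give $U$.
A weight $w<0$ gives $X\in\cC$ with $-w$ factors $A$ and $\ev(d_0X)=0$,
and $X=hd_0X+d_0hX\sim hd_0X$.
For $w=-1$, $d_0X$ is a polynomial $W$ of the stated kind.
For $w\le-2$, Lemma~\ref{inj} leaves only $d_0X=A^a\mu'_a$,
where the $\mu'_a(F,G)$ are quadratic and $\ev\mu_a'=0$.
Also $F^a\mu'_a=d_0^2X=0$, which excludes terms $GG$ from $\mu_a'$.
The terms $FF$ and $F{*F}$ have opposite parity under a reflection,
so they vanish separately in $\cI$.
Hence there are no terms $FF$, and $\mu'_a=\beta_{aij}g^{jk}F^iG_k$
with $\beta_{aij}$ antisymmetric in $i,j$ and $p_i=p_j$.
Now $F^a\mu_a'=0$ forces $p_i=1$ and antisymmetry in $a,i$.
So $\mu'_a$ has the form given in \eqref{V}.

For uniqueness, suppose $V+U\sim0$.
The terms of $V$ have fewer derivatives than fields and those of $U$ do not,
so $V\sim0$. Lemma~\ref{nontriv} gives $\cW=d_0V=0$.
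\epf

\subsection{Obstructions}

The next lemma shows that an obstruction does not depend on
the choice of gauge transformations.

\begin{lemma}\label{compare}
Let $(L,\delta)$ and $(L',\delta')$ be series of the form \eqref{def}
with $L=L'$ modulo $\lambda^k$.
If $\delta L\simeq0$ and $\delta'L'\simeq\lambda^k\alpha$
modulo $\lambda^{k+1}$, then $\alpha\sim\delta_0(L'_k-L_k)$.
\end{lemma}

\pf{Proof}
Let $E_i(\cdot)$ denote Euler-Lagrange expressions, and write
$\alpha\simeq\xi^i\alpha_i$. Integration by parts gives
\[
-(-1)^{q_i}dE_i(L')+\lambda\,\mathcal N_i(E(L'))=\lambda^k\alpha_i
\pmod{\lambda^{k+1}},
\]
where $\mathcal N_i$ is a field-dependent linear differential operator.
There is a similar identity for $L$ with zero right side.

Start from any polynomial free solution $A_0$.
Suppose it has been extended to a series $A(\lambda)$ on which
$E_i(L')=\lambda^jJ_i+O(\lambda^{j+1})$.
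If $j<k$, the identity gives $dJ_i=0$.
The equation $d{*d}A=J$ has a polynomial solution for every closed
polynomial $J$: write $*J=d^\dagger\beta$, solve $\Box\beta'=\beta$,
and take $A=\pm d^\dagger\beta'$.
So we can correct $A(\lambda)$ until $j=k$.
Then $\alpha_i(A_0)=-(-1)^{q_i}dJ_i$.
The identity for $L$ says that $J_i-E_i(L_k'-L_k)(A_0)$ is closed.
Therefore $\alpha_i\approx-(-1)^{q_i}dE_i(L'_k-L_k)$, as required.
\epf

Now let $f$ and $W$ depend polynomially on $\lambda$ and vanish at $\lambda=0$.
Let $(L',\delta')$ be obtained from \eqref{L} and \eqref{gauge}
by eliminating the $G_i$. We allow an extra term of order $\lambda$
in \eqref{L}, provided its variation is $O(\lambda^{k+1})$.

\begin{lemma}\label{step}
Suppose $\Omega=O(\lambda^k)$. Suppose also that $L'=L$ modulo $\lambda^k$,
where $L$ is a deformation modulo $\lambda^{k+1}$.
Then $\Omega=O(\lambda^{k+1})$, and $L_k-L'_k$ is a vertex.
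\end{lemma}

\pf{Proof}
Write $\Omega=\lambda^k\Omega'+\cdots$.
By \eqref{Z}, $Z=\lambda^kZ'+\cdots$ with $Z'=-h\Omega'$ and $d_0Z'=-\Omega'$.
All terms of $Z'$ are at least quartic.
By \eqref{var} and \eqref{comm},
$\delta'L'\simeq\lambda^k\alpha$ modulo $\lambda^{k+1}$, where
\[
\alpha=d\xi^i\,\partial_iZ'+\xi^i\partial_id_0Z'
\sim\xi^i\,\partial Z'/\partial A^i .
\]
The last expression corresponds to the $n$-form part of $\ev Z'$.

Moreover, $\ev Z'$ is a cocycle, because $\ev\Omega=0$.
Indeed, in the first two terms of \eqref{Om} the coefficients have degree
greater than $n$. In the last term they have the form $T_{ab}F^a{*F^b}$
with $T_{ab}$ antisymmetric.

Lemmas~\ref{compare} and~\ref{nontriv} now give $\Omega'=-d_0Z'=0$.
Then $Z'=0$ and $\alpha=0$, and Lemma~\ref{compare} gives
$\delta_0(L_k-L_k')\sim0$.
\epf

\pf{Proof of Theorem~\ref{obs}}
Sufficiency is Theorem~\ref{exist}.
For necessity, apply Lemma~\ref{step} with $k=2$ to the couplings
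$\lambda f,\lambda W$, for which $\Omega$ is replaced by $\lambda^2\Omega$.
\epf

\subsection{Classification to all orders}
\label{allorders}

We now prove Theorem~\ref{main}. Let $(L,\delta)$ be an interaction.
We may take $\delta$ to be Lorentz covariant.
The preceding lemmas hold for formal series in derivatives,
since at each power such a series is a finite sum on polynomial fields,
and since $\simeq$ and $\approx$ respect the number of derivatives.

{\it Step 1: the Lie algebra.}
By Proposition~\ref{first}, $L_1$ has no terms without derivatives.
Its terms with one derivative equal $\frac12[A,A]^aG_a$ modulo exact forms,
for some $f$. Keep only these terms of $L_1$,
and only the derivative-free terms of $L_2$ and $\delta_1$.
Counting derivatives in $\delta L\simeq0$ shows that they form
a deformation modulo $\lambda^3$.
By Theorem~\ref{obs}, $f$ satisfies the Jacobi identity,
so $\fg=\fs\oplus\fz$.

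The derivative-free part of $\delta_1$ is $[A,\xi]^a$ on $A^a$
and zero on the other fields.
For the difference from this expression is derivative-free, linear in $\xi$,
and leaves $L_0$ invariant for arbitrary $\xi$.
It must vanish, because the components of $A^i$ and $dG_i$
are algebraically independent.

{\it Step 2: linearization of the rigid symmetry.}
We show that $L$ can be made invariant under the linear action
$\rho(x)A^a=[A,x]^a$, $x\in\fs$.
The argument adapts Hermann's formal linearization \cite{Hermann}.

Let $\mathfrak E$ be the Lie algebra of Lorentz covariant formal local
field variations, without constant term,
whose linear part preserves $L_0$ modulo exact forms.
Grade it by the power minus one plus the number of derivatives.
Each graded part $\mathfrak E_j$ is finite-dimensional.
Let $\mathfrak S$ be the subalgebra of those $X$ with $XL\simeq0$.
Let $\mathfrak S_j\subset\mathfrak E_j$ consist of the grade-$j$ parts
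of the elements of $\mathfrak S$ that have no lower terms.
By Step~1, the gauge transformation with constant parameter $x\in\fs$
is an element $X(x)\in\mathfrak S$ whose grade-zero part is $\rho(x)$.
In particular each $\mathfrak S_j$ is an $\fs$-submodule.

Suppose $X(x)=\rho(x)+c(x)+\cdots$ with $c(x)\in\mathfrak E_j$, $j\ge1$.
Since $[X(x),X(y)]-X([x,y])\in\mathfrak S$,
the map $c$ is a $1$-cocycle of $\fs$ with values in
$\mathfrak E_j/\mathfrak S_j$.
By Whitehead's lemma, the first cohomology of a semisimple Lie algebra
with values in a finite-dimensional module vanishes.
So $c(x)=[\rho(x),Y]$ modulo $\mathfrak S_j$ for some $Y\in\mathfrak E_j$.
Replace $L$ by $e^YL$ and $X(x)$ by $e^YX(x)e^{-Y}$,
and then subtract from $X(x)$ a suitable symmetry of the new Lagrangian.
This removes $c$. The redefinitions for $j=1,2,\dots$ converge formally,
and in the limit $\rho(x)L\simeq0$.
After dropping an exact form, $L$ is $\fs$-invariant.

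The new $L$ is still an interaction. Its quadratic part is $L_0$
modulo exact forms. The field-independent part of its gauge symmetry is
$T(d\xi)$, for a linear operator $T=1+(\text{derivative terms})$.
As this preserves $L_0$, the form $dT(d\xi)$ is closed and coclosed
for all $\xi$. Its symbol is thus annihilated by $k^2$ and vanishes.
Exactness of the Koszul complex gives $T(d\xi)=d(T'\xi)$
with $T'=1+(\text{derivative terms})$,
and we take $T'\xi$ as the new parameter.

{\it Step 3: induction on the power.}
Give the terms of power $m$ in $\cW$ and $U$ the order $\lambda^{m-2}$.
We claim that for each $k\ge2$, after $\fs$-equivariant redefinitions,
$L$ agrees modulo $\lambda^k$ and exact forms with the theory $L'$
obtained from \eqref{LU},
for some invariant $W,U$ with $\Omega=O(\lambda^k)$.

For $k=2$, apply Proposition~\ref{first} to $L_1$.
It gives $L_1\simeq V+U+X^idG_i$ with local $X^i$,
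and we take the Lorentz invariant and $\fs$-invariant part of this equation.
The last term is removed by an equivariant redefinition.
Replacing derivatives by symmetrized covariant derivatives in $U$
affects only higher powers.

Assume the claim for $k$.
We first check that the variation of $U$ is $O(\lambda^{k+1})$.
By \eqref{gaugeA} it can only come from the term $\xi^bD^a_b$
acting on the connections inside $\nabla$.
This contribution is $O(\lambda^3)$, which suffices for $k=2$.
For $k\ge3$ the quartic part of $\Omega$ vanishes.
As $W$ is invariant, this includes condition \eqref{c2}.
By Proposition~\ref{alg}, the contribution is then zero.

Lemma~\ref{step} now shows that $\Omega=O(\lambda^{k+1})$
and that $L_k-L_k'$ is a vertex. This vertex is Lorentz invariant,
$\fs$-invariant, and of power $k+2\ge4$.
By Proposition~\ref{first},
$L_k-L'_k\simeq hW'+U'+X^idG_i$, and again we take invariant parts.
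Remove the last term by a redefinition, add $W'$ to $W$,
and add the covariantization of $U'$ to $U$.
Modulo $\lambda^{k+1}$, this changes $L'$ by $\lambda^k(hW'+U')$
and leaves $\Omega$ unchanged. The claim follows for $k+1$.

The redefinitions have increasing power, so they converge formally.
The polynomial $W$ has degree $n+1$, so it changes only finitely often.
In the limit $\Omega=0$.
Together with Proposition~\ref{alg}, this proves Theorem~\ref{main}.
\epf

\section{Geometrical formulation}

The metric enters \eqref{L} only through the term $\hat G^iG_i$.
Theorem~\ref{exist} therefore holds locally on any oriented
pseudo-Riemannian manifold.
By \eqref{E} and \eqref{Bianchi}, the field equations and Bianchi identities
take the Hamiltonian form
\begin{equation}
d\cF^i=\sigma(\partial^i\cW),\qquad
dG_i=-(-1)^{q_i}\sigma(\partial_i\cW),\qquad G_i=g_{ij}{*\cF^j}.
\label{Ham}
\end{equation}
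Three special cases are worth describing.

\subsection{Cubic couplings}

Let $f=0$ and $W=W_1+W_2+W_3$, where $W_s$ is cubic with $s$ factors $F$.
These are the Freedman-Townsend, Chapline-Manton and Chern-Simons parts.
With $\{X,Y\}=\partial^iX\,\partial_iY+\partial^iY\,\partial_iX$,
condition \eqref{c3} becomes
\begin{equation}
\{W_1,W_1\}=\{W_1,W_2\}=\{W_2,W_3\}=0,\qquad
\{W_2,W_2\}+2\{W_1,W_3\}=0 .
\end{equation}
These are a graded version of Drinfeld's relations for a Lie quasi-bialgebra.
By Theorem~\ref{obs} they are the only obstructions
to combining the three couplings, in any dimension.

\subsection{Semisimple gauge algebras}

In the normal form of Theorem~\ref{main}, the $\fs$-part of $\cF^a$
is the usual curvature $dA+\frac12[A,A]$.
The polynomial $\sigma W$ depends on it only through invariant polynomials,
that is, through characteristic forms.
Up to equivalence, the Yang-Mills field therefore couples to the other forms
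only through these characteristic forms and through the terms $U$.
In particular, an extended Freedman-Townsend coupling acting on $\fs$
can always be removed by a formal redefinition.

\subsection{Four dimensions}

For $n=4$, denote the $2$-forms by $B^\alpha$,
their field strengths by $H^\alpha$, and the dual $1$-forms by $K_\alpha$.
The general $W$ is
\begin{equation}
W=H^\alpha c_\alpha+F^bb^a_bG_a+\tfrac12F^aF^be_{ab}+F^at_a ,
\end{equation}
where $b$ and $e$ are linear in $K$, $c$ is quadratic, and $t$ is cubic.
Condition \eqref{c2} says that $b$ takes values in the derivations of $\fg$,
that $e$ takes values in the invariant symmetric forms,
and that $t$ annihilates $[\fg,\fg]$.
Let $Q$ be the odd derivation with $QK_\alpha=c_\alpha$ and $QF^a=F^bb^a_b$.
Condition \eqref{c3} says
\begin{equation}
Q^2=0,\qquad Q(F^aF^be_{ab})=0,\qquad Q(F^at_a)=0 .
\end{equation}
Thus $c$ defines a second Lie algebra, $b$ is a representation of it,
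$e$ is a $1$-cocycle, and $t$ is a $3$-cocycle.
The recursion \eqref{S} gives
\begin{equation}
S=\cF^aG_a+H^\alpha K_\alpha+B^\alpha c_\alpha
+\tfrac12A^a\big(F^b+A^cb^b_c+\tfrac13[A,A]^b\big)e_{ab}+A^at_a ,
\end{equation}
with $\cF^a=F^a+\frac12[A,A]^a+A^bb^a_b$.

For $t=0$, after the $G_a$ are eliminated and up to normalization,
this is the first-order Lagrangian of Ref.~\cite{Anco}.
The quartic vertex $A^at_a$ occurs by itself in Ref.~\cite{HK1}.
It is nontrivial by Proposition~\ref{first},
and the conditions above say exactly when it can be combined with the others.
Since $dK_\alpha=c_\alpha$ by \eqref{Ham}, $K$ is locally the pullback of
a Maurer-Cartan form by a sigma field, as in Refs.~\cite{FT,Anco}.
For $b=0$, the quartic term couples the abelian $1$-forms to topological
currents of this field.
When $g_{ab}$ is definite, Theorem~\ref{main} shows that the terms $t$ and $U$
are all that must be added to the theories of Ref.~\cite{Anco}
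to obtain every interaction in four dimensions.

\section{Concluding remarks}

The gauge structure of interacting massless $p$-forms,
with a definite kinetic term for the $1$-forms,
is governed by finitely many constants subject to quadratic equations.
These constants are a compact Lie algebra and a solution $W$ of the
master equation \eqref{c3}.
All remaining freedom lies in the gauge invariant terms $U$,
which are unobstructed.

The equivalence in Theorem~\ref{main} is formal,
both in the fields and in their derivatives,
and different data $(W,U)$ may give equivalent theories.
For indefinite $g_{ab}$, Proposition~\ref{first} and
Theorems~\ref{obs} and~\ref{exist} still hold,
but $\fg$ need not be reductive and no normal form is claimed.
Quadratic mass couplings and forms of degree $0$ or $n-1$
have not been considered.
For mass couplings the exceptional relations in Lemma~\ref{inj}
can enter the obstruction, so a separate analysis would be needed.

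\end{document}
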